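\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Optimal convex sets in higher dimension]{Optimal convex sets for Neumann eigenvalues in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the Neumann eigenvalue $\mu_k$ has an optimal shape among the convex sets of $\RR^d$ with given perimeter or given diameter. Bogosel, Henrot and Michetti answered both questions in the plane. We answer them for every $k$ once $d$ exceeds a polynomial in $k$, and the answers are opposite. With given perimeter, a maximizer exists if $d\ge C_0k^3$. With given diameter, no minimizer exists if $d\ge k(k+3)/2$. We also obtain maximizers for $k=1,2$ in every dimension, and for all but finitely many $k$ in dimension three.
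\end{abstract}

\maketitle

\section{Introduction}
Throughout this paper, a \emph{convex domain} is a nonempty, bounded, open and convex set $\Om\subset\RR^d$, with $d\ge2$. The Neumann problem
\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Om,\\
\partial_nu=0&\text{on }\partial\Om
\end{cases}
\]
has eigenvalues $0=\mu_0(\Om)<\mu_1(\Om)\le\mu_2(\Om)\le\dots$ and orthonormal eigenfunctions $u_0,u_1,\dots$ We write $P(\Om)$ for the perimeter and $D(\Om)$ for the diameter. For $k\ge1$, we study the scale invariant problems
\begin{gather}
\sup\{P(\Om)^{\frac2{d-1}}\mu_k(\Om):\ \Om\subset\RR^d\text{ convex domain}\},\tag{P}\label{P}\\
\inf\{D(\Om)^2\mu_k(\Om):\ \Om\subset\RR^d\text{ convex domain}\}.\tag{D}\label{D}
\end{gather}
The two problems obtained by exchanging $\sup$ and $\inf$ have no solution when $d\ge3$, see \cite[Theorem 2.9]{BHM} and \cite{Kr,HM}.

Bogosel, Henrot and Michetti \cite{BHM} proved that in the plane \eqref{P} has a solution for every $k\ge1$, and \eqref{D} for every $k\ge2$. Outside the plane they proved existence in one case, problem \eqref{P} with $d=3$ and $k=1$ \cite[Theorem 2.7]{BHM}. We know of no other existence result for \eqref{P} with $d\ge3$. The analogous problem for rectangles is studied in \cite{BBG}.

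For $k=1$, problem \eqref{D} has no solution, by the inequality of Payne and Weinberger \cite{PW,Be}. Farrington \cite{Fa} also treated the planar case, and showed that in each dimension \eqref{D} has a solution for all large $k$. This left open the possibility that $k=1$ is the only exception in every dimension.

We will prove the following results.
\begin{itemize}
\item (Theorem \ref{t:12}) Problem \eqref{P} has a solution for $k=1$ and $k=2$, in every dimension.
\item (Theorem \ref{t:high}) There is an absolute constant $C_0$ such that \eqref{P} has a solution whenever $d\ge C_0k^3$.
\item (Theorem \ref{t:three}) In dimension three, \eqref{P} has a solution for all but finitely many $k$.
\item (Theorem \ref{t:non}) Problem \eqref{D} has no solution when $d\ge k(k+3)/2$.
\end{itemize}
For $k=1$ the last condition is $d\ge2$, so the classical case is included. For $k=2$ it shows that the planar existence theorem fails in every dimension $d\ge5$. It also shows that Farrington's threshold for $k$ must tend to infinity with $d$.

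Section \ref{s:P} deals with \eqref{P}. The cases $k\le2$ follow the method of \cite{BHM}. In high dimension we do not estimate the supremum: we symmetrize a flat competitor and gain a factor of order $\sqrt d$ in the perimeter. Section \ref{s:D} deals with \eqref{D}. There, repeated bisection forces a continuous symmetry on some eigenfunctions of a minimizer, and this leads to a contradiction. Our results do not cover every pair $(d,k)$, and Section \ref{s:open} lists what remains.

We will use the following standard facts about convex domains.
\begin{itemize}
\item The quantities $P$, $D$ and $\mu_k$ are continuous under Hausdorff convergence to a convex domain \cite{Ro,Sch}.
\item The product $D^2\mu_k$ is bounded above in terms of $k$ and $d$ \cite{Kr}.
\item A finite linear combination $u$ of eigenfunctions is bounded and real analytic in $\Om$. It belongs to $H^2(\Om)$ and satisfies \cite[Sections 3.1, 3.2]{Gr}
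\begin{equation}\label{e:H2}
\int_\Om|\nabla^2u|^2\le\int_\Om(\Delta u)^2.
\end{equation}
\end{itemize}

\section{Existence of maximizers with given perimeter}\label{s:P}
Put $n=d-1$, and let $\kappa_j$ be the volume of the unit ball of $\RR^j$. Problem \eqref{P} amounts to maximizing $P\mu_k^{n/2}$. The only obstacle to existence is that a maximizing sequence may collapse into a hyperplane, in which case its perimeter becomes twice the area of a projection. We therefore set
\[
\Lambda_{k,d}=\sup\,2|\omega|\,\mu_k(\Om)^{n/2},
\]
where $\Om$ runs over convex domains and $\omega$ over the orthogonal projections of $\Om$ onto hyperplanes. This number is finite, because $D^2\mu_k$ is bounded.

\begin{lemma}\label{l:crit}
If a convex domain $\Om_0$ satisfies $P(\Om_0)\mu_k(\Om_0)^{n/2}\ge\Lambda_{k,d}$, then \eqref{P} has a solution.
\end{lemma}
\begin{proof}
Take a maximizing sequence $\Om_j$ of diameter one. After translations and extraction, the closures converge to a compact convex set $K$. If $K$ has interior points, its interior is a maximizer. Otherwise $K$ lies in a hyperplane. Let $\omega_j$ be the projection of $\Om_j$ onto it. Both $P(\Om_j)$ and $2|\omega_j|$ tend to $2\mathcal H^n(K)$, and $\mu_k(\Om_j)$ is bounded. So the supremum of $P\mu_k^{n/2}$ is at most $\Lambda_{k,d}$, and $\Om_0$ is a maximizer.
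\end{proof}

Given $\Om$ and $\omega$, we denote by $h(x)$ the length of the chord of $\Om$ above $x\in\omega$. The function $h$ is positive and concave. A function $u$ on $\omega$, viewed as a function on $\Om$, has Rayleigh quotient $\int_\omega h|\nabla u|^2/\int_\omega hu^2$.

For $n=2$ and $\Phi(x)=x$, the next lemma is contained in the proof of \cite[Theorem 2.7]{BHM}.

\begin{lemma}\label{l:moment}
Let $n\ge1$ and let $h$ be positive and concave on a bounded open convex set $\omega\subset\RR^n$. Let $\Phi:\omega\to\RR^n$ be measurable, with $|\{|\Phi|<r\}|\le q\kappa_nr^n$ for all $r>0$. Then
\[
\frac{\int_\omega h|\Phi|^2}{\int_\omega h}\ge\frac{n(n+1)}{(n+2)(n+3)}\Big(\frac{|\omega|}{q\kappa_n}\Big)^{2/n}.
\]
\end{lemma}
\begin{proof}
By the layer cake formula, every measurable $A\subset\omega$ satisfies
\[
\int_A|\Phi|^2\ge\frac n{n+2}\,|A|\Big(\frac{|A|}{q\kappa_n}\Big)^{2/n}.
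\]
Apply this to $A=\{h>t\}$ and integrate in $t$. With $\varrho(t)=(|\{h>t\}|/|\omega|)^{1/n}$, it remains to show that
\[
J:=\int_0^\infty\Big(\varrho^{n+2}-\frac{n+1}{n+3}\varrho^n\Big)dt\ge0.
\]
By the Brunn--Minkowski inequality, $\varrho$ is concave on $(0,\sup h)$. Hence $\tau(s)=|\{t>0:\varrho(t)>s\}|$ is concave and nonnegative on $(0,1)$, and $\tau(s)/(1-s)$ is nondecreasing. We have
\[
J=\int_0^1\Big[(n+2)s^2-\frac{n(n+1)}{n+3}\Big]s^{n-1}\tau(s)\,ds.
\]
The bracket changes sign once, from negative to positive, and the integral vanishes when $\tau$ is replaced by $1-s$. Therefore $J\ge0$.
\end{proof}

We start with the first two eigenvalues. For $\mu_2$ we fold the test functions across a hyperplane, as in \cite{GNP,BH}.

\begin{theorem}\label{t:12}
Let $k\in\{1,2\}$. Problem \eqref{P} has a solution in every dimension.
\end{theorem}
\begin{proof}
By \cite[Theorem 2.6]{BHM} we may assume that $n\ge2$. We first bound $\Lambda_{k,d}$.

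If $k=1$, let $\Phi(x)=x-c$. If $k=2$, choose the axes of $\RR^n$ so that $\int_\Om u_1x_j=0$ for $2\le j\le n$. The function $t\mapsto\int_\Om u_1|x_1-t|$ takes opposite values near $+\infty$ and $-\infty$, so it vanishes at some $t$. Let $\Phi(x)=(|x_1-t|,x_2,\dots,x_n)-c$. In both cases choose $c\in\RR^n$ so that $\int_\omega h\Phi=0$.

Each component of $\Phi$ is orthogonal to $u_0,\dots,u_{k-1}$ and has a gradient of length one. Thus $\mu_k(\Om)\int_\omega h|\Phi|^2\le n\int_\omega h$. Lemma \ref{l:moment} with $q=k$ gives
\begin{equation}\label{e:L12}
\Lambda_{k,d}\le2k\kappa_n\Big(\frac{(n+2)(n+3)}{n+1}\Big)^{n/2}.
\end{equation}

Next we check that the first positive eigenvalue $\mu$ of the unit ball of $\RR^n$ is at least $n+1$. It has an eigenfunction $x_1f(|x|)$, where $f(r)=\prod_i(1-\mu r^2/j_i^2)$ is positive on $[0,1]$ and the $j_i$ are the positive zeros of $J_{n/2}$. The function
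\[
y(r)=-\frac{rf'(r)}{f(r)}=\sum_i\frac{2\mu r^2}{j_i^2-\mu r^2}
\]
satisfies $ry'=\mu r^2-ny+y^2$, and the Neumann condition reads $y(1)=1$. Since $y/r^2$ is increasing, $\mu-n+1=y'(1)\ge2$.

It follows that the cylinder $\Om_0$ of height $k\pi$ over an $n$-dimensional ball of radius $\sqrt{n+1}$ satisfies
\[
\mu_k(\Om_0)=1,\qquad P(\Om_0)=2\kappa_n(n+1)^{n/2}\Big(1+\frac{k\pi n}{2\sqrt{n+1}}\Big).
\]
By \eqref{e:L12} and $k\le2$, we get $P(\Om_0)/\Lambda_{k,d}\ge a_nb_n$, where
\[
a_n=\Big(\frac{(n+1)^2}{(n+2)(n+3)}\Big)^{n/2}\ge e^{-3/2},\qquad b_n=\frac12+\frac{\pi n}{2\sqrt{n+1}}.
\]
For $n\ge8$ we have $b_n\ge b_8>4.6>e^{3/2}$. For $n=2,\dots,7$ the product $a_nb_n$ exceeds $1.04$, $1.11$, $1.17$, $1.22$, $1.28$ and $1.33$, respectively. So Lemma \ref{l:crit} applies.
\end{proof}

For general $k$ we build a better domain out of a given one. Let $k\ge2$, $p=k-1$ and $N=d-p$. Let $\Om\subset\RR^p\times\RR^N$ be a convex domain with projection $\Om'\subset\RR^p$. Let $m(x)$ be the volume of its section above $x\in\Om'$, divided by $|\Om|$. Then $m$ is a probability density, and $m^{1/N}$ is concave on $\Om'$. Put
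\[
S=-\int_{\Om'}m\log m,\qquad Z=-\log m-S.
\]
Clearly $\int Zm=0$. For every log-concave probability density on $\RR^p$ one also has (see \cite{FMW})
\begin{equation}\label{e:Z}
Z\ge-p,\qquad\int Z^2m\le p.
\end{equation}
With $\lambda=\sqrt{1-1/k}$, define
\[
\Om^*=\big\{(\lambda x,y)\in\RR^p\times\RR^N:\ x\in\Om',\ |y|<\sqrt{N-2}\;e^{-Z(x)/N}\big\}.
\]
This is a linear image of the Schwarz symmetrization of $\Om$, hence a convex domain. We will also need Liu's inequality \cite{Liu} (see also \cite{Fu2}): there is an absolute constant $C_1$ such that
\begin{equation}\label{e:Liu}
\mu_k(\Om)\le C_1k^2\mu_1(\Om)
\end{equation}
for every convex domain, in every dimension.

\begin{lemma}\label{l:sym}
There is an absolute constant $C_2$ such that, if $N\ge C_2k^3$ and $\mu_k(\Om)=1$, then
\[
\mu_k(\Om^*)\ge1\qquad\text{and}\qquad P(\Om^*)\ge\frac{\sqrt N}{10}\,\kappa_NN^{N/2}e^S.
\]
\end{lemma}
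\begin{proof}
Write $\rho=|y|$. By \eqref{e:Z}, if $C_2$ is large then
\begin{equation}\label{e:rho}
\rho^2\le(N-2)e^{2p/N}\le2(N-1)\quad\text{in }\Om^*.
\end{equation}
The divergence theorem for the field $(0,y)$ gives $P(\Om^*)\ge\sqrt{N/2}\,|\Om^*|$. Moreover $|\Om^*|=\lambda^p\kappa_N(N-2)^{N/2}e^S$, with $\lambda^p\ge e^{-1/2}$ and $(1-2/N)^{N/2}\ge1/4$. This proves the bound on the perimeter.

The space $H^1(\Om^*)$ splits into the functions of $(x,\rho)$, which we call radial, and the functions with zero mean on the spheres $\{x\}\times\{|y|=\rho\}$. The splitting is orthogonal in $L^2$ and for the Dirichlet integral, so we treat the two parts separately. Let $0=\nu_0<\nu_1\le\dots$ be the radial eigenvalues. We regard $(x,y)$ as a uniform random point of $\Om^*$, and write $\EE$ for expectation.

\medskip\noindent\textbf{Radial functions.} We claim that
\begin{equation}\label{e:claim}
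\nu_j\le1\quad\Longrightarrow\quad\mu_j(\Om)\le\nu_j.
\end{equation}
Let $\nu=\nu_j\le1$, and let $u$ be a combination of the first $j+1$ radial eigenfunctions with $\EE u^2=1$. We have
\[
\frac{N-1}{\rho}\,u_\rho=\Delta u-(\Delta_xu+u_{\rho\rho}).
\]
The parenthesis is a sum of $k$ diagonal entries of $\nabla^2u$ in an orthonormal frame. By \eqref{e:H2}, the mean square of the right-hand side is at most $(1+\sqrt k)^2\nu^2\le4k\nu$. Put $s=1/(8k)$. Using \eqref{e:rho} we obtain, for $C_2$ large,
\begin{equation}\label{e:urho}
\EE\Big[\frac{\rho^2u_\rho^2}{N-1}\Big]\le\frac{16k\nu}{N-1}\le s^2\nu.
\end{equation}

We now turn $u$ into a function of $x$ alone, by the Gaussian smoothing used in \cite{KP}. Let $\xi$ be a standard Gaussian vector in $\RR^p$, independent of $(x,y)$, and set
\[
\theta=x+\sqrt s\,\xi,\qquad f(\theta)=\EE[u\mid\theta],\qquad g(x)=\EE[f(\theta)\mid x].
\]
Given $\theta$, the pair $(x,\rho)$ has density proportional to $\rho^{N-1}e^{-|x-\theta|^2/2s}$ on a convex set. The Brascamp--Lieb inequality \cite{BL} states that $\Var u\le\EE\langle(\nabla^2W)^{-1}\nabla u,\nabla u\rangle$ for a probability density $e^{-W}$ on a convex set, with $\nabla^2W>0$. Here it gives
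\[
\Var(u\mid\theta)\le\EE\Big[s|\nabla_xu|^2+\frac{\rho^2u_\rho^2}{N-1}\;\Big|\;\theta\Big],
\]
and $\Var(e\cdot x\mid\theta)\le s$ for every unit vector $e$. With \eqref{e:urho}, we get
\[
v:=\EE\Var(u\mid\theta)\le s(1+s)\nu\le2s.
\]
Since $\nabla f=s^{-1}\Cov(u,x\mid\theta)$, the Cauchy--Schwarz inequality gives $\EE|\nabla f|^2\le v/s$. Also $\EE f^2=1-v$. Jensen's inequality and the Gaussian Poincar\'e inequality then yield
\[
\EE|\nabla g|^2\le\frac vs\le(1+s)\nu,\qquad\EE g^2\ge\EE f^2-s\,\EE|\nabla f|^2\ge1-2v\ge1-4s.
\]
In particular the linear map $u\mapsto g$ is injective. The law of $x$ in $\Om^*$ is the law of $\lambda x$ in $\Om$, and $\lambda^2=1-8s$. So the Rayleigh quotient of $g(\lambda x)$ on $\Om$ is at most
\[
\frac{(1-8s)(1+s)}{1-4s}\,\nu\le\nu.
\]
This proves \eqref{e:claim}. Together with \eqref{e:Liu}, it gives
\begin{equation}\label{e:nu}
\nu_k\ge1,\qquad\nu_1\ge\mu_1(\Om)\ge\frac1{C_1k^2}.
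\end{equation}

\medskip\noindent\textbf{Functions with zero spherical means.} Let $u$ be such a function, and let $w(x,\rho)$ be its root mean square on the spheres. Then $\EE w^2=\EE u^2$. The first positive eigenvalue of the unit sphere of $\RR^N$ is $N-1$, so
\[
\EE|\nabla u|^2\ge\EE|\nabla w|^2+\EE\Big[\frac{N-1}{\rho^2}w^2\Big].
\]
Writing $Z$ for $Z(x/\lambda)$, we have in $\Om^*$
\[
\frac{N-1}{\rho^2}\ge\frac{N-1}{N-2}\,e^{2Z/N}\ge e^{(1+2Z)/N}\ge1+\frac{1+2Z}N.
\]
Let $w=a+w_0$, with $a$ constant and $\EE w_0=0$. By $\EE Z=0$ and \eqref{e:Z},
\[
\EE[(1+2Z)w^2]\ge a^2-4|a|\sqrt{p\,\EE w_0^2}-2p\,\EE w_0^2\ge-6p\,\EE w_0^2.
\]
Hence $\EE|\nabla u|^2-\EE u^2\ge(\nu_1-6p/N)\,\EE w_0^2$. By \eqref{e:nu}, this is nonnegative if $C_2\ge6C_1$.

All eigenvalues of $\Om^*$ below $1$ are therefore radial, and by \eqref{e:nu} there are at most $k$ of them.
\end{proof}

\begin{theorem}\label{t:high}
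There is an absolute constant $C_0$ such that problem \eqref{P} has a solution whenever $d\ge C_0k^3$.
\end{theorem}
\begin{proof}
We may assume $k\ge2$. Choose $\Om$ and a projection $\omega$ with $\mu_k(\Om)=1$ and $4|\omega|\ge\Lambda_{k,d}$. On the hyperplane containing $\omega$, we can choose Cartesian coordinates $(x,y)\in\RR^p\times\RR^{N-1}$ such that every $y_j$ is orthogonal in $L^2(\Om)$ to $u_0,\dots,u_{k-1}$. The probability density $f=h/|\Om|$ on $\omega$ then satisfies
\begin{equation}\label{e:y}
\int_\omega|y|^2f\le N-1.
\end{equation}
Its marginal in $x$ is $m$. Let $\omega_x$ be the section of $\omega$ above $x$. We apply Lemma \ref{l:moment} on each $\omega_x$, in dimension $N-1$ and with $\Phi=y$. By \eqref{e:y},
\begin{equation}\label{e:sections}
\int\Big(\frac{|\omega_x|}{\kappa_{N-1}}\Big)^{\frac2{N-1}}m(x)\,dx\le\frac{(N+1)(N+2)}N\le Ne^{3/N}.
\end{equation}
Since $f$ is concave, Berwald's inequality \cite{Ber} gives $|\omega|\int f^2\le2(n+1)/(n+2)\le2$. By Jensen's inequality, first on $\omega$ and then on each section,
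\[
\log\frac{|\omega|}2\le-\int_\omega f\log f\le S+\int m(x)\log|\omega_x|\,dx.
\]
We bound the last integral by \eqref{e:sections} and the concavity of the logarithm. Since $\kappa_{N-1}\le\sqrt N\kappa_N$, we find
\[
|\omega|\le2e^{3/2}\kappa_{N-1}N^{\frac{N-1}2}e^S\le10\,\kappa_NN^{N/2}e^S.
\]
For $C_0$ large, Lemma \ref{l:sym} now gives $\mu_k(\Om^*)\ge1$ and
\[
P(\Om^*)\ge\frac{\sqrt N}{100}\,|\omega|\ge4|\omega|\ge\Lambda_{k,d}.
\]
We conclude by Lemma \ref{l:crit}.
\end{proof}

We turn to high eigenvalues in dimension three.

\begin{lemma}\label{l:count}
There is a constant $A_0$ with the following property. If a convex domain $\Om\subset\RR^3$ has a projection $\omega$ with $|\omega|\ge A_0$, then $\Om$ has at least $|\omega|/19.5$ eigenvalues smaller than $1$.
\end{lemma}
\begin{proof}
We look for a large space on which $Q(u)=\int_\omega h(|\nabla u|^2-u^2)$ is negative definite. Place a diameter of $\overline\omega$ between $(0,0)$ and $(\ell,0)$. Then
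\[
\omega=\{(x,y):0<x<\ell,\ -g_-(x)<y<g_+(x)\},
\]
with $g_\pm$ concave and nonnegative. Put $w=g_++g_-$ and $M(x)=\int h(x,y)\,dy$.

Let $\delta$ be a small absolute constant, $a=1/\delta$ and $A_0=\delta^{-6}$. Since $|\omega|\le\ell^2$, we have $\ell\ge\delta^{-3}$. Fix an interval $I=(t,t+a)\subset(\delta\ell,(1-\delta)\ell)$ and put $b=w(t)$. Given $x,x'\in\overline I$, we use concavity along the segments joining the points $(x',y)$ to one end of the diameter. This gives $\vartheta\in[1-\delta,1]$ such that
\begin{equation}\label{e:slow}
(x,\vartheta y)\in\omega\quad\text{and}\quad h(x,\vartheta y)\ge\vartheta h(x',y)\qquad\text{whenever }(x',y)\in\omega.
\end{equation}
In particular $g_\pm(x)\ge(1-\delta)g_\pm(x')$ and $M(x)\ge(1-\delta)^2M(x')$.

We claim that $Q$ is negative definite on a space of functions vanishing for $x\notin I$, of dimension at least $ab/19.4$. Write $s_j(x)=\sin(j\pi(x-t)/a)$ on $I$. All constants in $O(\delta)$ are absolute.

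\medskip\noindent\textbf{Case $b\le5$.} Take the span of the $s_j$ with $0<j\pi/a<1-\delta$. Its dimension is at least $a(1/\pi-O(\delta))$. This is enough, since $5\pi<19.3$.

\medskip\noindent\textbf{Case $5<b\le11.5$.} By \eqref{e:slow}, the probability measure $h(x,y)\,dy/M(x)$ is at least $(1-\delta)^4$ times the image of $h(t,y)\,dy/M(t)$ under $y\mapsto\vartheta y$. These measures have uniformly bounded supports, so their first two moments differ by $O(\delta)$.

Let $c$ and $\sigma^2$ be the mean and the variance for $x=t$. Lemma \ref{l:moment} with $n=1$ gives $\sigma^2\ge b^2/24>1$. For $u=f_0(x)+f_1(x)(y-c)/\sigma$, with $f_0,f_1\in H_0^1(I)$, we obtain
\begin{align*}
\int_\omega hu^2&\ge(1-O(\delta))\,M(t)\int_I(f_0^2+f_1^2),\\
\int_\omega h|\nabla u|^2&\le(1+O(\delta))\,M(t)\int_I\Big(f_0'^2+f_1'^2+\frac{24}{b^2}f_1^2\Big).
\end{align*}
Taking $f_0$ and $f_1$ in spans of the first $s_j$, we get a negative space of dimension at least
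\[
ab\Big(\frac{1+\sqrt{1-24/b^2}}{\pi b}-O(\delta)\Big).
\]
The fraction is a concave function of $1/b$, and it exceeds $1/19.3$ at $b=5$ and at $b=11.5$.

\medskip\noindent\textbf{Case $b>11.5$.} Above $I$, the set $\omega$ contains an open rectangle $R$ with sides $a$ and $b'=(1-\delta)b$. The function $\phi=\sqrt h$ is concave, hence superharmonic. For $v\in C_c^\infty(R)$ and $u=v/\phi$ we have $\int hu^2=\int v^2$ and
\[
\int h|\nabla u|^2=\int|\nabla v|^2-\int\nabla\phi\cdot\nabla\frac{v^2}\phi\le\int|\nabla v|^2.
\]
So there is a negative space whose dimension is the number of Dirichlet eigenvalues of $R$ below $1$. Counting lattice points in a quarter of an ellipse, this number is at least
\[
\frac{ab'}{4\pi}-\frac{a+b'}\pi-1\ge ab\Big(\frac1{4\pi}-\frac1{11.5\,\pi}-O(\delta)\Big)\ge ab\Big(\frac1{19.3}-O(\delta)\Big).
\]

This proves the claim. Now fill $(\delta\ell,(1-\delta)\ell)$ with as many consecutive intervals $I$ as possible. The part of $\omega$ above one of them has area at most $ab/(1-\delta)$. The uncovered part has area at most $3\delta\ell\sup w\le6\delta|\omega|$. Adding the spaces, we reach a dimension of at least $(1-\delta)(1-6\delta)|\omega|/19.4$, which exceeds $|\omega|/19.5$ for small $\delta$.
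\end{proof}

\begin{theorem}\label{t:three}
Let $d=3$. There is $k_0$ such that problem \eqref{P} has a solution for every $k\ge k_0$.
\end{theorem}
\begin{proof}
A domain with $\mu_k=1$ has at most $k$ eigenvalues below $1$. By Lemma \ref{l:count}, $\Lambda_{k,3}\le39k$ as soon as $19.5k\ge A_0$. The box $(0,k\pi)\times(0,\pi)^2$ has $\mu_k=1$ and perimeter $(4k+2)\pi^2>39k$, so Lemma \ref{l:crit} applies.
\end{proof}

\section{Analysis of minimizers with given diameter}\label{s:D}
We first show that a solution of \eqref{D} must have many diameters. In particular, no polytope is a solution, whatever $d$ and $k$ are.

\begin{lemma}\label{l:trim}
Let $\Om$ solve \eqref{D}. If a closed set $\Gamma\subset\partial\Om$ contains at least one endpoint of every diameter of $\overline\Om$, then $\mathcal H^{d-1}(\Gamma)>0$.
\end{lemma}
\begin{proof}
Normalize $D(\Om)=1$ and suppose that $\mathcal H^{d-1}(\Gamma)=0$. Let $\Sigma$ be the compact set of unit vectors $e=x-y$ with $x\in\Gamma$ and $y\in\overline\Om$. For such a vector, $\overline\Om$ lies in the closed unit ball centered at $y$, so $x$ is the only boundary point with outer normal $e$. The surface area measure $S_\Om$ therefore vanishes on $\Sigma$. Moreover, if $H$ is the support function of $\Om$, the width $H(e)+H(-e)$ is less than $1$ unless $e\in\Sigma\cup(-\Sigma)$.

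Fix $C$ such that $\|u\|_\infty^2\le C\int_\Om u^2$ on the span of $u_0,\dots,u_k$. Choose a continuous function $\psi:\mathbb S^{d-1}\to[0,1]$, equal to $1$ near $\Sigma$, with $\int\psi\,dS_\Om<1/C$. Let
\[
\Om_t=\{x:\ x\cdot e<H(e)-t\psi(e)\ \text{ for all }e\in\mathbb S^{d-1}\}.
\]
For small $t>0$ every width of $\Om_t$ is at most $1-t$, so $D(\Om_t)\le1-t$. Aleksandrov's variational lemma \cite[Lemma 7.5.3]{Sch} gives
\[
|\Om\setminus\Om_t|=t\int\psi\,dS_\Om+o(t)\le t/C.
\]
Using the restrictions of $u_0,\dots,u_k$ as test functions, we get $\mu_k(\Om_t)\le\mu_k(\Om)/(1-t)$. Hence $D(\Om_t)^2\mu_k(\Om_t)\le(1-t)\mu_k(\Om)$, a contradiction.
\end{proof}

Suppose now that \eqref{D} has a solution, and let $\mu$ be the minimum. Among the solutions of diameter one, choose $\Om$ so that the number $r$ of eigenvalues smaller than $\mu$ is as large as possible. Thus $1\le r\le k$. Put
\[
G=\operatorname{span}(u_0,\dots,u_{r-1}),\qquad F=\operatorname{span}(u_r,\dots,u_k),\qquad E=G\oplus F.
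\]
For an open set $U\subset\Om$, let
\[
Q_U(u)=\int_U\big(|\nabla u|^2-\mu u^2\big).
\]
The form $Q_\Om$ is negative definite on $G$, and $Q_\Om(g+f)=Q_\Om(g)$ for $g\in G$, $f\in F$.

If $U\subset\Om$ is a convex domain, restriction to $U$ is injective on $E$ by analyticity, and $D(U)\le1$. By the min-max principle and the minimality of $\mu$,
\begin{equation}\label{e:sub}
Q_U\le0\text{ on }E\quad\Longrightarrow\quad\mu_k(U)=\mu\ \text{ and }\ D(U)=1.
\end{equation}
For the same reason, $Q_U$ is never negative definite on $E$.

\begin{definition}
A convex domain $U\subset\Om$ is called balanced if $Q_U=\frac{|U|}{|\Om|}Q_\Om$ on $E$.
\end{definition}

The next lemma applies the bisection idea of Payne and Weinberger \cite{PW} to the whole form $Q_U$. Related uses of ham sandwich cuts appear in \cite{LS,Fu1}.

\begin{lemma}\label{l:bal}
Let $U$ be balanced.
\begin{enumerate}
\item Every $v\in F$ satisfies the Neumann problem on $U$ with eigenvalue $\mu$.
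\item If $d\ge k(k+3)/2$, some hyperplane cuts $U$ into two balanced sets of equal volume. The reflection $\sigma$ in this hyperplane satisfies $v\circ\sigma=v$ on $\Om\cap\sigma\Om$, for every $v\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{e:sub}, $U$ is a solution of diameter one, so it has at most $r$ eigenvalues below $\mu$. The form $Q_U$ is negative definite on the $r$-dimensional space $G$. It is therefore nonnegative on the $Q_U$-orthogonal complement $G'$ of $G$ in $H^1(U)$. Each $v\in F$ lies in $G'$ and has $Q_U(v)=0$. By the Cauchy--Schwarz inequality, $v$ is $Q_U$-orthogonal to $G'$, hence to $G\oplus G'=H^1(U)$. This is the weak form of the Neumann problem.

(2) The quadratic forms on $E$ make up a space $\mathcal Q$ of dimension $(k+1)(k+2)/2$. Define $R\in\mathcal Q$ by $R(g+f)=\int_\Om f^2$, for $g\in G$ and $f\in F$. For $(a,b)\in\mathbb S^d\subset\RR^d\times\RR$, define $\Psi_{a,b}\in\mathcal Q$ by
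\[
\Psi_{a,b}(u)=\int_U\sign(a\cdot x-b)\big(|\nabla u|^2-\mu u^2\big)\,dx.
\]
The map $\Psi$ is continuous and odd, and $\mathcal Q/\RR R$ has dimension $k(k+3)/2\le d$. By the Borsuk--Ulam theorem, $\Psi_{a,b}=2cR$ for some $(a,b)$ and some $c\in\RR$. The sets $U^\pm=U\cap\{\pm(a\cdot x-b)>0\}$ then satisfy
\[
Q_{U^\pm}=\tfrac12Q_U\pm cR\quad\text{on }E.
\]
Evaluating on constants gives $|U^\pm|=|U|/2$. If $c\ne0$, one of these two forms would be negative definite on $E$, which is impossible. So $c=0$, and both halves are balanced.

By (1), each $v\in F$ has zero normal derivative on the cut. The analytic functions $v$ and $v\circ\sigma$ thus solve the same equation, with the same Cauchy data there. They agree near the cut, and hence on the convex set $\Om\cap\sigma\Om$.
\end{proof}

Bisection alone only produces thinner and thinner solutions. The contradiction comes from the reflections.

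\begin{theorem}\label{t:non}
Let $k\ge1$ and $d\ge k(k+3)/2$. Then problem \eqref{D} has no solution.
\end{theorem}
\begin{proof}
Suppose that it has one, and keep the notation above.

\medskip\noindent\textbf{A continuous symmetry.} Apply Lemma \ref{l:bal} to $\Om$, then to both halves, and so on. The pieces of generation $j$ are balanced and have volume $2^{-j}|\Om|$. Fix a closed ball $B\subset\Om$. Infinitely many distinct cutting hyperplanes meet $B$. Otherwise some smaller ball would meet none of them, and would lie in a single piece of every generation.

We can therefore find distinct cutting hyperplanes $\Pi_j$ converging to a hyperplane through a point $x_0\in B$. Let $\sigma_j$ be the corresponding reflections, and let $T_j=\sigma_{j+1}\sigma_j$. These rigid motions differ from the identity and tend to it. By Lemma \ref{l:bal}, there is a ball $B_0$ centered at $x_0$, with closure in $\Om$, such that
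\[
v\circ T_j=v\ \text{ on }B_0\qquad\text{for all }v\in F\text{ and all large }j.
\]

We now argue as in the proof of Cartan's closed subgroup theorem. Let $\mathfrak g$ be the space of infinitesimal rigid motions $X$ such that $X\cdot\nabla v=0$ in $\Om$ for all $v\in F$. Let $\mathfrak m$ be a complement of $\mathfrak g$ among all infinitesimal rigid motions. By the inverse function theorem, for large $j$ we can write $T_j=\exp X_j\exp Y_j$, where $X_j\in\mathfrak g$ and $Y_j\in\mathfrak m$ tend to zero. Then $v\circ\exp Y_j=v$ on $B_0$.

Suppose that $Y_j\ne0$ for infinitely many $j$. A limit point $Y\in\mathfrak m\setminus\{0\}$ of $Y_j/|Y_j|$ satisfies $Y\cdot\nabla v=0$ on $B_0$ for all $v\in F$. By analyticity this holds in $\Om$, so $Y\in\mathfrak g$, which is absurd.

Hence we may fix $j$ such that $X=\log T_j$ belongs to $\mathfrak g$. If $\Pi_j$ and $\Pi_{j+1}$ are parallel, $X$ generates translations. Otherwise it generates the rotations about the $(d-2)$-dimensional axis $L=\Pi_j\cap\Pi_{j+1}$.

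\medskip\noindent\textbf{A new solution.} Let $U$ be one of the balanced sets produced by the cut $\Pi_j$. It lies on one side of $\Pi_j$. For small $t>0$, put
\[
T=\exp(tX),\qquad V=U\cap TU\cap T^{-1}U.
\]
Let $v\in F$. The identities $v\circ T^{\pm1}=v$ hold on a small ball in $V$, hence on $V$ by analyticity. So on $V$ the function $v$ coincides with $v$, $v\circ T^{-1}$ and $v\circ T$, which solve the Neumann problem on $U$, $TU$ and $T^{-1}U$, respectively. These three functions are of class $H^2$.

Almost every point of $\partial V$ lies on the boundary of one of the three sets, with the same outer normal. Thus $\partial_nv=0$ almost everywhere on $\partial V$, and $v$ solves the Neumann problem on $V$. It follows that $Q_V(g+f)=Q_V(g)$ for $g\in G$, $f\in F$. Since $|U\setminus V|\to0$ as $t\to0$, the form $Q_V$ is negative definite on $G$ for small $t$. By \eqref{e:sub}, $V$ is a solution of \eqref{D} with diameter one.

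\medskip\noindent\textbf{The diameters of $V$.} Let $x,y\in\overline V$ with $|x-y|=1$. The points $T^{\pm1}x$ and $y$ lie in $\overline U$, so
\begin{equation}\label{e:diam}
|Tx-y|\le1,\qquad|T^{-1}x-y|\le1.
\end{equation}
If $T$ is a translation, this contradicts the parallelogram identity. So $T$ is a rotation about $L\subset\Pi_j$, by a small angle $\alpha>0$.

Choose the polar angle $\varphi$ around $L$ so that $U\subset\{0<\varphi<\pi\}$. Then $\alpha\le\varphi\le\pi-\alpha$ on $\overline V\setminus L$. Suppose that neither $x$ nor $y$ lies on $L$. One of the rotations $T^{\pm1}$, applied to $x$, increases $|\varphi(x)-\varphi(y)|$ by $\alpha$ and keeps it below $\pi$. It strictly increases the distance from $x$ to $y$, contrary to \eqref{e:diam}.

Every diameter of $\overline V$ therefore has an endpoint in $L\cap\partial V$. This closed set has zero $(d-1)$-dimensional measure, which contradicts Lemma \ref{l:trim}.
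\end{proof}

\section{Some open questions}\label{s:open}
We expect \eqref{P} to have a solution for all $d$ and $k$, but we have not proved this. The remaining cases are:
\begin{itemize}
\item $d=3$ and $3\le k<k_0$;
\item $k\ge3$ and $4\le d<C_0k^3$.
\end{itemize}
We have not computed $k_0$ or $C_0$. In dimension three it would be enough to prove $\Lambda_{k,3}\le(4k+2)\pi^2$ for every $k$. Section \ref{s:P} gives this inequality for $k\le2$ and for $k\ge k_0$.

For \eqref{D}, the set of indices without a solution is finite in each dimension by \cite{Fa}. By Theorem \ref{t:non} it contains every $k\le(\sqrt{8d+9}-3)/2$. We do not know how fast it really grows with $d$. The first undecided case is $\mu_2$ in dimensions three and four.

\end{document}
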